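\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Supp}{Supp}

\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fP}{\mathfrak P}
\newcommand{\KK}{\mathbb K}
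\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\Ser}[1]{(\widetilde S_{#1})}

\begin{document}

\title[Torsion freeness of Schur modules and polynomial functors]
{Torsion freeness of Schur modules of arbitrary shape
and of polynomial functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module of rank $r$ and projective dimension at most $1$
over a commutative Noetherian ring. Allahverdi and Tchernev determined
when the Schur module $L_{\lambda/\mu}M$ is torsion free, provided that
$\lambda/\mu$ has at most $r$ columns. We solve the problem for all skew
shapes. We also determine when $L_{\lambda/\mu}M$ is reflexive or
satisfies a higher Serre condition, and when its tensor product with an
arbitrary module is torsion free. Our main tool is a necessary and
sufficient condition for the torsion freeness of $P(M)$ that holds for
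every strict polynomial functor $P$, in any characteristic. We make it
explicit for functors with a Schur filtration, hence for all functors in
characteristic zero, and for divided powers of degree at most $r+1$.
\end{abstract}

\maketitle

\section*{Introduction}

The study of torsion in multilinear constructions on modules goes back
to Auslander's work \cite{Au} on tensor products over regular local
rings. Over an arbitrary commutative Noetherian ring $R$, the torsion
freeness of such a construction can often be read from the Fitting
ideals, provided the module has projective dimension at most $1$. This
was shown for exterior powers by Lebelt \cite{Le}, and for symmetric
powers of ideals by Tchernev \cite{T}. The most general result of this
kind known to us is due to Allahverdi and Tchernev
\cite[Theorem 7.8]{AT}. Let $M$ have rank $r$ and $\pd_RM\le1$, and let
$l_i$ be the number of columns of $\lambda/\mu$ with at least $i$ boxes.
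They prove that \emph{if $l_1\le r$}, then $L_{\lambda/\mu}M$ is torsion
free exactly when
\[
\grade\Fitt_{r+j-1}(M)\ \ge\ 1+l_1+\dots+l_j
\qquad\text{for all } j\ge1 .
\]
Their proof needs the Schur complex of a generic matrix to resolve a
nonzero torsion free module, and they show that this happens only when
$l_1\le r$.

In this paper we remove the restriction on the shape, and also the
restriction to Schur functors. Our first main result,
Theorem~\ref{T:first}, applies to \emph{every} strict polynomial functor
$P$, with no assumption on its behavior in the generic case. It attaches
to each prime $\p$ of $R$ a number $\pi(\p)$ that depends only on $P$,
on $r$, on the number of generators of $M_\p$, and on the contraction of
$\p$ to the ground ring. It then asserts that, for any module $N$, the
product $P(M)\otimes_RN$ is torsion free if and only if
$\depth N_\p>\pi(\p)$ for all $\p$ that contain a nonzerodivisor. The
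same numbers decide when $P(M)$ satisfies Serre's condition $\Ser q$.
We evaluate the criterion for all functors with a Schur filtration in
Theorem~\ref{T:filtration}. We do so for divided powers of degree at
most $r+1$ in Theorem~\ref{T:divided}, where the answer depends on the
residue characteristics. We do not have a closed formula for $\pi(\p)$
for an arbitrary functor in positive characteristic.

Our second main result, Theorem~\ref{T:second}, settles the case of
Schur modules completely. Let $W$ be the length of the longest row of
$\lambda/\mu$. Then $L_{\lambda/\mu}M$ satisfies $\Ser q$, which for
$q=1$ means torsion free and for $q=2$ means reflexive, if and only if
\[
\begin{cases}
\grade\Fitt_{r+j-1}(M)\ge q+l_1+\dots+l_j\ \text{ for all } j\ge1
   &\text{when } l_1\le r;\\
M\text{ is projective} &\text{when } W\le r<l_1;\\
\Fitt_{W-1}(M)=R &\text{when } r<W.
\end{cases}
\]
The theorem of \cite{AT} is the first line with $q=1$. The other two
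lines hold without any assumption on $\pd_RM$. In the first line that
assumption cannot be relaxed, see Example~\ref{E:pd2}.

Several ideas come from earlier work. Deducing rigidity from the generic
case is the method of \cite{T,AT}. We replace the rigidity criterion of
those papers with the argument of Auslander's \cite[Lemma 3.1]{Au},
which we apply after a Cohen factorization. Celikbas, Iyengar,
Piepmeyer, and Wiegand adapted the same argument to the Frobenius map
\cite[Section 3]{CIPW}. They also proved the second line above for
tensor powers \cite[Theorem 2.10]{CIPW}, and our Lemma~\ref{L:torsion}
extends their construction of torsion elements. Complexes that
approximate a resolution of $P(M)$, and criteria for their acyclicity,
were given by Tchernev and Weyman \cite{TW}.

Section~\ref{S:prelim} fixes notation and quotes the homological results
we use. Section~\ref{S:rigidity} contains the rigidity theorem.
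Sections~\ref{S:functors} and~\ref{S:schur} treat polynomial functors
and Schur complexes in the generic case. The first main result and its
application to divided powers are in Section~\ref{S:first}, and the
results on Schur modules are in Section~\ref{S:second}.

\section{Preliminaries}
\label{S:prelim}

All rings are commutative and Noetherian, and a module over a ring
called $R$, $A$, or $B$ is assumed finitely generated over that ring.
The zero module has depth $\infty$ and projective dimension $-\infty$.
We write $k(\p)$ for the residue field at $\p$, and $Q(R)$ for the total
ring of fractions. For an ideal $J$ and a module $Y$ we set
\[
\grade(J,Y)=\inf\{\depth Y_\p\mid \p\supseteq J\},
\qquad \grade J=\grade(J,R).
\]
Thus $\grade(J,Y)>0$ if and only if the $J$-power torsion submodule
$\Gamma_JY$ is zero.

A module $Y$ is \emph{torsion free} if every nonzerodivisor of $R$ acts
injectively on it. For $q\ge1$, it \emph{satisfies $\Ser q$} if
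\[
\depth Y_\p\ge\min\{q,\depth R_\p\}\qquad\text{for all primes }\p .
\]
If $Y\otimes Q(R)$ is projective over $Q(R)$, then $\Ser1$ is equivalent
to torsion freeness. Reflexive modules satisfy $\Ser2$, and the converse
holds for modules that are locally of finite projective dimension, see
\cite[Proposition 1.4.1]{BH}.

Suppose $M$ has \emph{rank} $r$, that is, $M\otimes Q(R)\cong Q(R)^r$.
We set
\[
e(\p)=\dim_{k(\p)}\bigl(M\otimes k(\p)\bigr)-r .
\]

\begin{remarks}\label{R:fitting}
(a) We have $e(\p)\ge0$, with equality exactly when $M_\p$ is free.
Also, $e(\p)\ge j$ if and only if $\p\supseteq\Fitt_{r+j-1}(M)$. The
ideal $\Fitt_r(M)$ contains a nonzerodivisor.

(b) Let $b_1\le b_2\le\cdots$ be integers and let $N$ be a module. By
(a), we have $\depth N_\p\ge b_{e(\p)}$ for all $\p$ with $e(\p)\ge1$ if
and only if $\grade(\Fitt_{r+j-1}(M),N)\ge b_j$ for all $j\ge1$.

(c) If $X$ is an $(r+f)\times f$ matrix of indeterminates over any ring
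and $1\le i\le f$, then $\grade I_{f-i+1}(X)=i(r+i)$, see
\cite[Theorem 2.5]{BV}.
\end{remarks}

We use the acyclicity lemma of Peskine and Szpiro in the following form.

\begin{lemma}\label{L:acyclic}
Let $C$ be a complex of finite projective $R$-modules in nonnegative
degrees, and let $N$ be an $R$-module. Suppose that each $C_\p$ is
homotopy equivalent to a complex of finite free modules concentrated in
degrees from $0$ to $\depth N_\p$. Then $\HH_i(C\otimes N)=0$ for
$i\ge1$.
\end{lemma}

\begin{proof}
Otherwise, localize at a prime that is minimal in the union of the
supports of these homology modules. They then have finite length, and
they vanish by \cite[Lemme I.1.8]{PS}, a contradiction.
\end{proof}

\begin{theorem}[Auslander \cite{Au}, Lichtenbaum \cite{Li}]\label{T:AL}
Let $E$ and $N$ be modules over a regular local ring $A$. If
$\Tor_1^A(E,N)=0$, then $\Tor_i^A(E,N)=0$ for all $i\ge1$, and
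$\depth(E\otimes_AN)=\depth N-\pd_AE$.
\end{theorem}

\begin{theorem}[Cohen factorization {\cite[Theorem 1.1]{AFH}}]
\label{T:cohen}
A local homomorphism $A\to R$ with $R$ complete factors through local
homomorphisms $A\to B\to R$, where $A\to B$ is flat with regular closed
fiber and $B\to R$ is surjective. In particular, if $A$ is regular then
so is $B$.
\end{theorem}

\section{Rigidity}
\label{S:rigidity}

In this section $\rho\colon A\to R$ is a ring homomorphism with $A$
regular, $E$ is an $A$-module, and $N$ is an $R$-module. For a prime
$\p$ of $R$ we set
\[
h(\p)=\pd_{A_\fP}E_\fP,\qquad\text{where }\fP=\rho^{-1}(\p).
\]
We fix an ideal $J$ of $R$ such that $h(\p)\le0$ whenever
$\p\not\supseteq J$. We call $E$ and $N$ \emph{independent} if
$\Tor_i^A(E,N)=0$ for all $i\ge1$. Note that $E$ is allowed to have
torsion.

\begin{theorem}\label{T:rigidity}
With the notation above, the following hold.
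\begin{enumerate}
\item If $\depth N_\p\ge h(\p)$ for all $\p$, then $E$ and $N$ are
independent.
\item If $E$ and $N$ are independent, then
$\depth(E\otimes_AN)_\p=\depth N_\p-h(\p)$ for all $\p$.
\item If $\Gamma_J(E\otimes_AN)=0$, then $E$ and $N$ are independent.
\item $\displaystyle
\grade(J,E\otimes_AN)=
\max\Bigl\{0,\ \inf_{\p\supseteq J}\bigl(\depth N_\p-h(\p)\bigr)\Bigr\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma~\ref{L:acyclic} to the base change to $R$ of a
projective resolution of $E$.

For (2) and (3) we may localize at $\p$ and $\rho^{-1}(\p)$, and then
complete $R$. These operations commute with $\Tor$ and $\Gamma_J$,
preserve the hypothesis on $J$, and do not change the depths in (2).
Take $A\to B\to R$ as in Theorem~\ref{T:cohen}. By flatness,
$E\otimes_AB$ has the same projective dimension as $E$, it is free at
each prime lying over a prime where $E$ is free, and
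$\Tor^B_i(E\otimes_AB,N)=\Tor^A_i(E,N)$. So we may assume that $A$ is
regular local and $\rho$ is surjective. Now (2) follows from
Theorem~\ref{T:AL}.

To prove (3) we follow \cite[Lemma 3.1]{Au}. We may assume $E\ne0$ and
$N\ne0$. Let $E'$ be the torsion submodule of $E$ over the domain $A$,
let $N'=\Gamma_JN$, and set $\ol E=E/E'$ and $\ol N=N/N'$. A set of $n$
generators of $\Hom_A(\ol E,A)$ gives an exact sequence
\[
0\lra\ol E\lra A^n\lra C\lra0 .
\]
At a prime where $E$ is free, $E'$ vanishes and this sequence splits.
Therefore the $R$-modules
\[
E\otimes_AN',\qquad E'\otimes_A\ol N,\qquad \Tor_1^A(C,\ol N)
\]
are annihilated by a power of $J$. As $\Gamma_J(E\otimes_AN)=0$, the map
$\alpha\colon E\otimes N'\to E\otimes N$ is zero, so
$E\otimes N\cong E\otimes\ol N$. For the same reason the map
$\beta\colon E'\otimes\ol N\to E\otimes\ol N$ is zero, so
$E\otimes N\cong\ol E\otimes\ol N$. Since $\Tor_1^A(C,\ol N)$ embeds in
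$\ol E\otimes\ol N$, it is zero as well. By Theorem~\ref{T:AL},
\[
\Tor_i^A(\ol E,\ol N)\cong\Tor_{i+1}^A(C,\ol N)=0
\qquad\text{for all } i\ge1 .
\]
In particular $\beta$ is injective, so $E'\otimes\ol N=0$. We have
$\ol N\ne0$ because $E\otimes\ol N\cong E\otimes N\ne0$, hence $E'=0$ by
Nakayama's lemma. Thus $\Tor_1^A(E,\ol N)=0$ and $\alpha$ is injective,
which gives $N'=0$. So $E=\ol E$ and $N=\ol N$ are independent.

Finally, let $\gamma$ be the grade and $\delta$ the infimum in (4). If
$\gamma>0$ or $\delta>0$, then $E$ and $N$ are independent by (3) or by
(1), and (2) gives $\gamma=\delta$. Otherwise $\gamma=0\ge\delta$.
\end{proof}

\section{Polynomial functors}
\label{S:functors}

Let $\KK$ be a regular ring, for instance $\ZZ$ or a field. By a
\emph{polynomial functor} $P$ of degree $d\ge1$ over $\KK$ we mean a
homogeneous strict polynomial functor, as in \cite{FS}, with finite
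projective values. It consists of finite projective $\KK$-modules
$P(\KK^n)$ and, for each $m\times n$ matrix $u$ over a $\KK$-algebra
$R$, a map
\[
P(u)\colon P(R^n)\lra P(R^m),\qquad
\text{where } P(R^n)=R\otimes_\KK P(\KK^n).
\]
These maps respect composition and identities. They are given by
homogeneous polynomials of degree $d$ in the entries of $u$, with
coefficients in $\Hom_\KK(P(\KK^n),P(\KK^m))$. Schur functors, Weyl
functors, divided powers, and their tensor products and composites are
polynomial functors over $\ZZ$. In positive characteristic there are
also the Frobenius twists and the simple functors.

Let $\phi\colon F\to G$ be a map of finite free $R$-modules with
cokernel $M$. Under the Dold--Kan correspondence $\phi$ gives a
simplicial module with $G\oplus F^n$ in degree $n$. We apply $P$ to it
and write $C_P(\phi)$ for the normalized chain complex. The following
facts are standard, see \cite{DP}.

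\begin{remarks}\label{R:DP}
(a) The complex $C_P(\phi)$ consists of finite projective modules,
vanishes in degrees above $d$, and commutes with base change. Its
homotopy type depends only on the homotopy type of the two-term complex
$\phi$.

(b) The module
\[
P(M):=\HH_0C_P(\phi)=
\Coker\bigl(P(\phi,1)-P(0,1)\colon P(F\oplus G)\lra P(G)\bigr)
\]
depends only on $M$, is functorial in $M$, and commutes with base
change. An exact sequence $0\to P'\to P\to P''\to0$ of polynomial
functors induces an exact sequence $P'(M)\to P(M)\to P''(M)\to0$.

(c) Symmetric, exterior, and divided powers of modules commute with
reflexive coequalizers. So do their tensor products and composites, and
cokernels of natural maps between these. Hence for all such functors
$P(M)$ has its usual meaning. This includes the Schur module
$L_{\lambda/\mu}M$ of \cite{ABW,AT}, which is the cokernel of a map
between sums of tensor products of exterior powers of $M$.
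\end{remarks}

\begin{definition}\label{D:pi}
Fix $r\ge0$. For $j\ge0$ let $X$ be an $(r+j)\times j$ matrix of
indeterminates, let $A_j=\KK[X]$, and let $U_j=\Coker X$. For a prime
$\fk$ of $\KK$, we define $\pi_P(r,j,\fk)$ to be the projective
dimension of the localization of $P(U_j)$ at the prime $(\fk,X)$.
\end{definition}

Note that $\pi_P(r,0,\fk)\le0$. Note also that $P(U_j)$ is a graded
$A_j$-module generated in degree $0$. Indeed, $P(F\oplus G)$ is the
direct sum of its weight spaces for the scaling of $F$, and $P(X,1)$ is
homogeneous of degree $i$ in $X$ on the summand of weight $i$.

\begin{lemma}\label{L:generic}
Let $\fP$ be a prime of $A_f$, let $\fk=\fP\cap\KK$, and suppose that
$X$ has rank $f-j$ over $k(\fP)$. Then
$\pd P(U_f)_\fP=\pi_P(r,j,\fk)$. In particular, $\pi_P(r,j,\fk)$ is a
nondecreasing function of $j$.
\end{lemma}

\begin{proof}
After permuting rows and columns, write $X$ in blocks $X_{ab}$, where
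$X_{11}$ is square of size $f-j$ and $\Delta=\det X_{11}\notin\fP$. The
matrix $Y=X_{22}-X_{21}X_{11}^{-1}X_{12}$ has size $(r+j)\times j$, and
its entries lie in $\fP A_f[\Delta^{-1}]$. We have
\[
A_f[\Delta^{-1}]=\KK[Y][X_{11},X_{12},X_{21}][\Delta^{-1}],
\]
where the entries of the four matrices are algebraically independent,
and $\Coker X\cong\Coker Y$ over this ring. Thus
$\KK[Y]_{(\fk,Y)}\to(A_f)_\fP$ is a flat local homomorphism, and base
change along it takes $P(\Coker Y)$ to $P(U_f)_\fP$. This proves the
equality.

For the last assertion take $f=j+1$, and let $\fP$ be generated by $\fk$
and all entries of $X$ but one. Then $X$ has rank $1$ over $k(\fP)$, and
$\fP\subseteq(\fk,X)$.
\end{proof}

When the degree is small compared to the rank, $\pi_P$ can be computed
over a field from the zero map.

\begin{proposition}\label{P:stable}
Suppose $P$ has degree $d\le r+1$, and let $k=k(\fk)$. Then
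\[
\pi_P(r,j,\fk)=
\sup\{n\mid \HH_nC_P(0\colon k^j\to k^{r+j})\ne0\}\le d .
\]
\end{proposition}

\begin{proof}
At a prime of $A_j$ that does not contain $I_j(X)$ the map $X$ is split
injective, so $C_P(X)$ is homotopy equivalent to a free module in degree
$0$. At all other primes $A_j$ has depth at least $r+1\ge d$. By
Lemma~\ref{L:acyclic} and Remark~\ref{R:DP}(a), the complex $C_P(X)$ is
a projective resolution of $P(U_j)$. Now tensor it with the residue
field $k$ of $(\fk,X)$.
\end{proof}

\section{Schur modules and Schur complexes}
\label{S:schur}

Here $\KK=\ZZ$. We use the conventions of \cite{ABW,AT}, so that
$L_{(d)}=\wedge^d$ and $L_{(1,\dots,1)}=S_d$. For partitions
$\mu\subsetneq\lambda$ we write $W$ for the largest number of boxes in a
row of $\lambda/\mu$, and $l_i$ for the number of columns with at least
$i$ boxes. We set
\[
\sigma_j=l_1+\dots+l_j,\qquad \sigma_0=0 .
\]
Clearly $W\le l_1$ and $\sigma_j\le jl_1$. For an ordinary partition
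$\nu$ we have $W=\nu_1$ and $l_i=\nu_i$. The free module
$L_{\lambda/\mu}(R^g)$ is nonzero if and only if $W\le g$.

The next statement is from \cite[Chapter V]{ABW}. It is also recalled in
\cite[Sections 4 and 5]{AT}.

\begin{theorem}\label{T:ABW}
For each map $\phi\colon R^f\to R^g$ there is a complex
$L_{\lambda/\mu}\phi$ of finite free modules, compatible with base
change, such that:
\begin{enumerate}
\item $\HH_0(L_{\lambda/\mu}\phi)=L_{\lambda/\mu}(\Coker\phi)$, and the
differentials are linear in the entries of $\phi$;
\item if $\phi\cong\phi_1\oplus\phi_2$ with $\phi_1$ an isomorphism,
then $L_{\lambda/\mu}\phi$ is homotopy equivalent to
$L_{\lambda/\mu}\phi_2$;
\item $L_{\lambda/\mu}\phi$ vanishes in degrees above $\sigma_f$, and it
is nonzero in degree $\sigma_f$ if $W\le g$.
\end{enumerate}
\end{theorem}

A graded free resolution over $A_j$ is \emph{linear} if its $n$th module
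is generated in degree $n$ for every $n$. Such a resolution becomes
minimal after localizing at any $(\fk,X)$. The following is essentially
contained in \cite[Theorem 7.5]{AT}. We include the short proof.

\begin{proposition}\label{P:linear}
If $l_1\le r$, then $L_{\lambda/\mu}U_j$ is torsion free and has a
linear resolution of length $\sigma_j$. In particular,
$\pi_{L_{\lambda/\mu}}(r,j,\fk)=\sigma_j$ for all $j$ and $\fk$.
\end{proposition}

\begin{proof}
Let $\fP$ be a prime of $A_j$ at which $X$ has rank $j-i$. By
Theorem~\ref{T:ABW}, the complex $(L_{\lambda/\mu}X)_\fP$ is homotopy
equivalent to a free complex of length at most $\sigma_i$. If $i\ge1$,
then Remark~\ref{R:fitting}(c) gives
\[
\sigma_i\le ir<i(r+i)\le\depth(A_j)_\fP .
\]
So $L_{\lambda/\mu}X$ is acyclic by Lemma~\ref{L:acyclic}. Its zeroth
homology is free at $\fP$ if $i=0$ and has positive depth at $\fP$ if
$i\ge1$, hence is torsion free. The resolution is linear, and it has
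length $\sigma_j$ because $W\le l_1\le r+j$.
\end{proof}

A polynomial functor $P$ over $\ZZ$ decomposes over $\QQ$ as a direct
sum of functors $L_\nu$, see \cite[Chapter I, Appendix A]{Ma}. We call
the partitions $\nu$ that occur the \emph{constituents} of $P$. The
extreme cases $n=W$ and $n=l_1$ of the next lemma are well known, but we
need the values in between.

\begin{lemma}\label{L:interval}
For each $n$ with $W\le n\le l_1$, the functor $L_{\lambda/\mu}$ has a
constituent $\nu$ with $\nu_1=n$.
\end{lemma}

\begin{proof}
Let $D$ be the transpose of $\lambda/\mu$. It has $l_1$ nonempty rows,
and its columns have at most $W$ boxes. The character of
$L_{\lambda/\mu}$ is the skew Schur function of $D$. By the
Littlewood--Richardson rule \cite[I.9]{Ma}, it suffices to find a
semistandard filling of $D$ with largest entry $n$ whose word, read from
right to left in each row starting at the top, is a lattice word.

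Group the nonempty rows of $D$ into blocks according to the column in
which they end. The rows that end in a given column are the lowest rows
that meet it. Select $n$ rows by taking whole blocks from the top for as
long as possible, and then as many of the \emph{lowest} rows of the next
block as are still needed. Mark the last box of each selected row. In
each column the marked boxes form a bottom segment, possibly empty.

The \emph{position} of a box is its place in its column of $D$, counted
from the top. Fill the marked boxes with $1,\dots,n$ from top to bottom,
and fill each unmarked box with its position. The entry of a marked box
is at least its position. For a box in a whole block this holds because
its entry is the number of nonempty rows down to and including its own.
In a partial block the lowest box has entry $n\ge W$, and both entry and
position drop by one with each step upward.

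It follows that the columns strictly increase. Positions weakly increase
along a row, and only the last box of a row can be marked, so the rows
weakly increase. The word of the filling is a shuffle of the word
$12\cdots n$ from the marked boxes with words $12\cdots t$, where
$t\le W\le n$, from the unmarked parts of the columns. Hence it is a
lattice word with largest entry $n$.
\end{proof}

\section{Torsion freeness of polynomial functors}
\label{S:first}

We can now state and prove the first main result.

\begin{theorem}\label{T:first}
Let $P$ be a polynomial functor over a regular ring $\KK$, let $R$ be a
$\KK$-algebra, and let $M$ be an $R$-module of rank $r$ with
$\pd_RM\le1$. For each prime $\p$ of $R$ set
\[
\pi(\p)=\pi_P\bigl(r,\,e(\p),\,\p\cap\KK\bigr).
\]
Let $N$ be any $R$-module and let $q\ge1$.
\begin{enumerate}
\item For every ideal $J\subseteq\Fitt_r(M)$ we have
\[
\grade\bigl(J,P(M)\otimes_RN\bigr)=
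\max\Bigl\{0,\ \inf_{\p\supseteq J}\bigl(\depth N_\p-\pi(\p)\bigr)\Bigr\}.
\]
\item $P(M)\otimes_RN$ is torsion free if and only if
$\depth N_\p>\pi(\p)$ for every prime $\p$ that contains a
nonzerodivisor of $R$.
\item $P(M)$ satisfies $\Ser q$ if and only if
$\depth R_\p\ge q+\pi(\p)$ for every prime $\p$ with $\pi(\p)>0$. In
that case $\pd_{R_\p}P(M)_\p=\pi(\p)$ for all $\p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (1) and (3) can be checked after localizing at each maximal
ideal, so for these we assume that $R$ is local. Then $M$ is the
cokernel of an injective map $\phi\colon R^f\to R^{r+f}$. Let
$\rho\colon A_f\to R$ be the $\KK$-algebra map that sends $X$ to $\phi$,
and let $E=P(U_f)$. By base change,
\[
P(M)\otimes_RN\cong E\otimes_{A_f}N .
\]
The matrix $\phi$ has rank $f-e(\p)$ over $k(\p)$, so $X$ has that rank
at $\rho^{-1}(\p)$. By Lemma~\ref{L:generic}, the number $h(\p)$ of
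Section~\ref{S:rigidity} equals $\pi(\p)$. If
$\p\not\supseteq\Fitt_r(M)$, then $e(\p)=0$ and $\pi(\p)\le0$. Thus
Theorem~\ref{T:rigidity} applies to every $J\subseteq\Fitt_r(M)$, and
its part (4) gives (1).

Next we prove (3). If $P(M)$ satisfies $\Ser q$, then it is torsion
free, so $\Gamma_JP(M)=0$ for $J=\Fitt_r(M)$. Hence $E$ and $R$ are
independent by Theorem~\ref{T:rigidity}(3). If instead the inequalities
in (3) hold, then $E$ and $R$ are independent by
Theorem~\ref{T:rigidity}(1). In either case a minimal free resolution of
$E$ at $\rho^{-1}(\p)$ base changes to a minimal free resolution of
$P(M)_\p$. Therefore
\[
\pd P(M)_\p=\pi(\p)\qquad\text{and}\qquad
\depth P(M)_\p=\depth R_\p-\pi(\p).
\]
This depth is at least $\min\{q,\depth R_\p\}$ exactly when
$\pi(\p)\le0$ or $\depth R_\p\ge q+\pi(\p)$, which proves (3).

For (2), let $R$ be arbitrary again. Since $\Fitt_r(M)$ contains a
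nonzerodivisor, every nonzerodivisor divides one that lies in
$\Fitt_r(M)$. So a module $Y$ is torsion free if and only if
$\grade(sR,Y)>0$ for all nonzerodivisors $s\in\Fitt_r(M)$. Likewise, a
prime contains a nonzerodivisor if and only if it contains such an $s$.
Now apply (1) with $J=sR$.
\end{proof}

\begin{remark}
By (3), if $P(M)$ is torsion free then it is locally of finite
projective dimension. Hence $P(M)$ satisfies $\Ser2$ if and only if it
is reflexive.
\end{remark}

Together with Lemma~\ref{L:generic} and Remark~\ref{R:fitting}(b), the
theorem gives a criterion in terms of Fitting ideals.

\begin{corollary}\label{C:fitting}
In the setting of Theorem~\ref{T:first}, suppose that the numbers
$c_j=\pi_P(r,j,\fk)$ do not depend on $\fk$, as is the case when $\KK$
is a field. The following are equivalent:
\begin{enumerate}
\item $P(M)$ satisfies $\Ser q$;
\item $\grade\Fitt_{r+j-1}(M)\ge q+c_j$ for each $j\ge1$ with $c_j>0$.
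\end{enumerate}
\end{corollary}

As an application we treat the divided powers $D_d$, for which the
characteristic matters. For $j\ge1$ and $p$ a prime number, set
\[
\delta_p(d,j)=\max\{a+2b\mid a,b\in\ZZ_{\ge0},\ a\le j,\ a+pb\le d\},
\qquad \delta_0(d,j)=\min\{d,j\}.
\]

\begin{theorem}\label{T:divided}
Let $M$ be an $R$-module of rank $r$ with $\pd_RM\le1$, and let
$1\le d\le r+1$. Then $D_dM$ satisfies $\Ser q$ if and only if
\[
\depth R_\p\ \ge\ q+\delta_{\operatorname{char}k(\p)}\bigl(d,e(\p)\bigr)
\]
for every prime $\p$ such that $M_\p$ is not free.
\end{theorem}

\begin{proof}
Let $k$ be a field of characteristic $p\ge0$, and let $F=k^j$ and
$G=k^{r+j}$ with $j\ge1$. By Theorem~\ref{T:first}(3) and
Proposition~\ref{P:stable}, it suffices to show that the top nonzero
homology of $C_{D_d}(0\colon F\to G)$ is in degree $\delta_p(d,j)$. The
computation of this homology is classical, see for instance \cite{BMT}.
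We recall the part we need.

Write $D=\bigoplus_iD_i$, and call $i$ the weight. Since
$D(G\oplus F^n)=DG\otimes(DF)^{\otimes n}$, our complex is the weight
$d$ part of the tensor product of $DG$ with the normalized bar complex
of the algebra $DF$. As $DG$ is nonzero in all weights, we need the
largest $n$ such that $\Tor_n^{DF}(k,k)$ is nonzero in some weight at
most $d$. If $p=0$, then $DF$ is a polynomial ring in $j$ variables, and
$n=\min\{d,j\}$.

Let $p>0$. Then $DF$ is a tensor product of algebras $k[y]/(y^p)$, with
$j$ factors having $y$ of weight $p^s$ for each $s\ge0$. If $y$ has
weight $w$, then $\Tor^{k[y]/(y^p)}_{2b+\epsilon}(k,k)$, where
$\epsilon\in\{0,1\}$, is one-dimensional of weight $(pb+\epsilon)w$. By
the K\"unneth formula, tensor products of these classes form a basis of
$\Tor^{DF}(k,k)$. In such a product, let $a$ be the number of factors
with $\epsilon=1$ and $w=1$, let $c$ be the number with $\epsilon=1$ and
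$w>1$, and let $b$ be the sum of the indices $b$ of all factors. Then
$a\le j$, the degree is $a+2b+c\le a+2(b+c)$, and the weight is at least
$a+p(b+c)$. So $n\le\delta_p(d,j)$. Conversely, for any $a\le j$ and
$b\ge0$, the factors with $w=1$ give a class of degree $a+2b$ and weight
$a+pb$.
\end{proof}

\begin{example}
We have $\delta_2(d,j)=d$. So if $R$ contains $\mathbb F_2$ and
$d\le r+1$, then $D_dM$ is torsion free if and only if
$\grade\Fitt_r(M)\ge d+1$. For the ideal $M=(x,y)$, the theorem shows
that $D_2M$ is torsion free over $\ZZ[x,y]$ and over $\mathbb F_p[x,y]$
for odd $p$, but not over $\mathbb F_2[x,y]$.
\end{example}

\section{Torsion freeness of Schur modules}
\label{S:second}

We begin with a source of torsion that does not depend on the projective
dimension. For $P=\otimes^n$ it is due to \cite[Theorem 2.10]{CIPW}.

\begin{lemma}\label{L:torsion}
Let $P$ be a polynomial functor over $\ZZ$, let $M$ be any $R$-module of
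rank $r$, and let $N$ be an $R$-module. Suppose that
\[
r<\nu_1\le r+e(\p)
\]
for some constituent $\nu$ of $P$ and some $\p\in\Supp N$. Then
$P(M)\otimes_RN$ is not torsion free.
\end{lemma}

\begin{proof}
Let $g=r+e(\p)$, and fix a direct summand $L_\nu$ of $P$ over $\QQ$. As
$\nu_1\le g$, the subspace $L_\nu(\QQ^g)$ of $P(\QQ^g)$ is nonzero. So
it contains an element $v$ that is part of a basis of $P(\ZZ^g)$.

Let $u$ be an $r\times g$ matrix of indeterminates. Over $\QQ[u]$ the
element $P(u)v$ lies in $L_\nu(\QQ[u]^r)$, which is zero because
$\nu_1>r$. Since $P(\ZZ[u]^r)$ is free, $P(u)v=0$ over $\ZZ[u]$. Hence
$P(u)v=0$ for every $r\times g$ matrix $u$ over every ring.

Choose a map $\theta\colon R^g\to M$ that becomes an isomorphism over
$k(\p)$, and choose $y\in N$ with nonzero image in $N\otimes k(\p)$. Let
$w=P(\theta)v\in P(M)$. Over $Q(R)$ the map $\theta$ is given by an
$r\times g$ matrix, so $w$ is annihilated by a nonzerodivisor. On the
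other hand, $v$ is nonzero in $P(k(\p)^g)\cong P(M)\otimes k(\p)$, so
$w\otimes y$ has nonzero image in $P(M)\otimes N\otimes k(\p)$. Thus
$w\otimes y$ is a nonzero torsion element.
\end{proof}

A \emph{Schur filtration} of a polynomial functor $P$ over $\ZZ$ is a
chain of subfunctors $0=P_0\subset\dots\subset P_t=P$ in which each
quotient $P_i/P_{i-1}$ is some $L_\nu$. The partitions that appear are
the constituents of $P$. Every polynomial functor over a field of
characteristic zero is a direct sum of functors $L_\nu$, so the
following theorem covers all of them.

\begin{theorem}\label{T:filtration}
Let $P$ have a Schur filtration, and let $M$ be an $R$-module of rank
$r$ with $\pd_RM\le1$. The following are equivalent:
\begin{enumerate}
\item $P(M)$ satisfies $\Ser q$.
\item $L_\nu M$ satisfies $\Ser q$ for every constituent $\nu$ of $P$.
\item For every constituent $\nu$ of $P$ we have:

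\noindent\quad{\rm(a)}
if $\nu_1>r$, then $\Fitt_{\nu_1-1}(M)=R$;

\noindent\quad{\rm(b)}
if $\nu_1\le r$, then
$\grade\Fitt_{r+j-1}(M)\ge q+\nu_1+\dots+\nu_j$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is enough to prove that (1) and (3) are equivalent, because this also
applies to each $L_\nu$. Condition (3)(a) says that $r<\nu_1\le r+e(\p)$
holds for no $\nu$ and no $\p$. By Lemma~\ref{L:torsion} it follows from
(1). So we assume (3)(a), and show that (1) is equivalent to (3)(b).

Fix $\p$, and let $j=e(\p)$ and $U=U_j$. For each constituent $\nu$,
either $\nu_1>r+j$ and $L_\nu U=0$, or $\nu_1\le r$ and
Proposition~\ref{P:linear} applies to $L_\nu U$. We claim that each
$P_i(U)$ is torsion free and has a linear resolution, which is termwise
the direct sum of the linear resolutions of the modules
$(P_s/P_{s-1})(U)$ with $s\le i$. Consider the exact sequence of graded
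modules
\[
P_{i-1}(U)\lra P_i(U)\lra L_\nu U\lra0 .
\]
The first map is injective over the field of fractions of $A_j$, and its
source is torsion free by induction on $i$. So it is injective, and the
claim follows from the graded horseshoe lemma.

Linear resolutions are minimal at each $(\fk,X)$, hence
\[
\pi(\p)=\sup\{\nu_1+\dots+\nu_{e(\p)}\mid
\nu\text{ is a constituent of $P$ and }\nu_1\le r\}.
\]
Now Theorem~\ref{T:first}(3) and Remark~\ref{R:fitting}(b) complete the
proof.
\end{proof}

\begin{example}
The functor $S_a\circ S_2$ has a Schur filtration \cite{Bo}. Its
constituents are the partitions $(\beta_1,\beta_1,\beta_2,\beta_2,\dots)$
with $\beta$ a partition of $a$. So if $\pd_RM\le1$ and $1\le a\le r$,
then $S_a(S_2M)$ is torsion free if and only if
$\grade\Fitt_r(M)\ge a+1$ and $\grade\Fitt_{r+1}(M)\ge2a+1$.
\end{example}

We come to the second main result. Its three cases exhaust all skew
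shapes, and only the first involves the projective dimension of $M$.

\begin{theorem}\label{T:second}
Let $M$ be an $R$-module of rank $r$, let $N$ be any $R$-module, let
$\mu\subsetneq\lambda$ be partitions, and let $q\ge1$.
\begin{enumerate}
\item Suppose that $l_1\le r$ and $\pd_RM\le1$. Then:

{\rm(a)} $L_{\lambda/\mu}M$ satisfies $\Ser q$ if and only if
\[
\grade\Fitt_{r+j-1}(M)\ge q+l_1+\dots+l_j
\qquad\text{for all } j\ge1;
\]

{\rm(b)} $L_{\lambda/\mu}M\otimes_RN$ is torsion free if and only if $N$
is torsion free and
\[
\grade\bigl(\Fitt_{r+j-1}(M),N\bigr)\ge1+l_1+\dots+l_j
\qquad\text{for all } j\ge1 .
\]

\item Suppose that $W\le r<l_1$. Then:

{\rm(a)} $L_{\lambda/\mu}M$ satisfies $\Ser q$ if and only if $M$ is
projective;

{\rm(b)} $L_{\lambda/\mu}M\otimes_RN$ is torsion free if and only if $N$
is torsion free and $M_\p$ is free for all $\p\in\Supp N$.

\item Suppose that $r<W$. Then:

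{\rm(a)} $L_{\lambda/\mu}M$ satisfies $\Ser q$ if and only if
$\Fitt_{W-1}(M)=R$;

{\rm(b)} $L_{\lambda/\mu}M\otimes_RN$ is torsion free if and only if
$\Fitt_{W-1}(M)\,N=N$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), Proposition~\ref{P:linear} gives $\pi(\p)=\sigma_{e(\p)}$,
and $\sigma_j>0$ for $j\ge1$. So (a) follows from
Corollary~\ref{C:fitting}. By Theorem~\ref{T:first}(2), the module in
(b) is torsion free if and only if $\depth N_\p>\sigma_{e(\p)}$ for
every $\p$ that contains a nonzerodivisor. Every prime with $e(\p)\ge1$
contains one. Hence the condition says that $N$ is torsion free and that
$\depth N_\p\ge1+\sigma_{e(\p)}$ whenever $e(\p)\ge1$. Now (b) follows
from Remark~\ref{R:fitting}(b).

In case (2), Lemma~\ref{L:interval} provides a constituent $\nu$ with
$\nu_1=r+1$. If $L_{\lambda/\mu}M\otimes N$ is torsion free, then
Lemma~\ref{L:torsion} forces $e(\p)=0$ for all $\p\in\Supp N$, so $M$ is
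free at these primes. Suppose now that $M$ is free at all primes of
$\Supp N$. Since $W\le r$, each localization of
$L_{\lambda/\mu}M\otimes N$ is a direct sum of a positive number of
copies of the corresponding localization of $N$. So an element of $R$
acts injectively on one of these two modules if and only if it does so
on the other. This proves (b). Part (a) follows by taking $N=R$, because
$\Ser q$ implies torsion freeness and projective modules satisfy
$\Ser q$.

In case (3) we have
$L_{\lambda/\mu}M\otimes Q(R)\cong L_{\lambda/\mu}(Q(R)^r)=0$. So
$L_{\lambda/\mu}M\otimes N$ is torsion free only when it is zero. The
fiber of $L_{\lambda/\mu}M$ at $\p$ is
$L_{\lambda/\mu}(k(\p)^{r+e(\p)})$. It is nonzero exactly when
$r+e(\p)\ge W$, that is, when $\p\supseteq\Fitt_{W-1}(M)$. This gives
(b), and (a) follows by taking $N=R$.
\end{proof}

\begin{remark}
Part (1)(a) with $q=1$ is \cite[Theorem 7.8]{AT}. The range of indices
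there involves a threshold number, which is nonnegative when $l_1\le r$,
so that range is also $j\ge1$.
\end{remark}

\begin{example}
For $\lambda/\mu=(3,2)/(1)$ we have $W=2$, $l_1=3$, and $l_2=1$. Let
$\pd_RM\le1$. If $r\ge3$, then $L_{\lambda/\mu}M$ is reflexive if and
only if $\grade\Fitt_r(M)\ge5$ and $\grade\Fitt_{r+1}(M)\ge6$. If $r=2$,
it is torsion free if and only if $M$ is projective. If $r\le1$, it is
torsion free if and only if $M$ is locally cyclic.
\end{example}

The last example shows that in projective dimension $2$ the radicals of
the Fitting ideals no longer determine the answer. So the assumption on
$\pd_RM$ cannot be weakened in Theorem~\ref{T:first} or in
Theorem~\ref{T:second}(1).

\begin{example}\label{E:pd2}
Let $(R,\m)$ be a regular local ring of dimension $3$ with
$\m=(x,y,z)$, and let $V=R^3/R(x,y,z)$. The modules $M_1=V\oplus V$ and
$M_2=\m\oplus R^3$ have projective dimensions $1$ and $2$. Both have
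rank $4$, are minimally generated by $6$ elements, and are free away
from $\m$. Their Fitting ideals therefore have the same radicals. By
Theorem~\ref{T:second}(1), the module $\wedge^2M_1$ is torsion free. But
$\wedge^2M_2$ has the nonzero torsion module $\wedge^2\m$ as a direct
summand.
\end{example}

\end{document}
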